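\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\tQ}{\tau_{\mathrm{Q}}}
\newcommand{\te}{t_{\mathrm{e}}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Saturation and counting statistics of annihilating defects in a quenched Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how pair annihilation changes the number of Kibble--Zurek defects counted in an elongated condensate. The defects are created as a Poisson process, follow independent orbits, and annihilate with a given probability when they meet. We treat this model without neglecting correlations. If the orbits are harmonic and each crossing is destructive with probability $p$, the mean number left after half a period is at most $1+p^{-1}(1-p/2)^{-1/3}$, for every quench rate and every density of initial positions and velocities. The leading term $1/p$ is optimal, and a lower bound of the same order holds for fast quenches. We also bound all moments of the defect number and solve one case exactly. In the limit of weak collisions the variance-to-mean ratio cannot fall below $1/2$, whereas the benchmark used so far to test collisional saturation tends to zero.
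\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

A system driven through a continuous phase transition at a finite rate orders independently in distant regions, and defects remain where these regions join. The Kibble--Zurek mechanism (KZM) \cite{Kibble76,Zurek85} predicts that their number grows as a power of the quench rate. Experiments, however, count the defects some time after the transition, when they have had the opportunity to collide.

Donadello \textit{et al.}~\cite{Donadello16} measured this number in an elongated Bose-Einstein condensate (BEC). They found the power law for slow quenches, and a plateau at $N_{\mathrm{sat}}=2.4(3)$, with non-Poissonian statistics, for fast ones. They suggested that interactions among defects cause the plateau. Their model discards all configurations with four or more defects, so that a bounded number is one of its inputs.

Later simulations showed a rapid early decay of the vortex number~\cite{Liu18}. Ko \textit{et al.}~\cite{Ko19} observed a plateau in a Fermi superfluid and described it with a fitted minimum distance between vortices. A plateau can also arise before any collision, if the ramp ends before the order parameter has grown~\cite{Chesler15,Zeng23}. Goo \textit{et al.}~\cite{Goo21} used the variance-to-mean ratio $F$ to separate the two explanations. They argued that losses which reduce the mean by a factor $\gamma$ give $F=\gamma$, and they measured $F\simeq1$ in an oblate gas. None of these works derives a collisional plateau, or its fluctuations, from the motion of the defects.

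Such a derivation is easy if every pair reacts at a rate bounded from below at all times, as in Kingman's coalescent and its variants~\cite{Kingman82,Aldous15}. Orbiting defects react only when they cross, and the ones that remain are selected by their earlier encounters. This is the problem of probabilistic ballistic annihilation. It has been solved for two velocities~\cite{Richardson97,Blythe00} and studied with the Boltzmann equation for continuous velocities~\cite{Coppex04}. It is also a greedy matching problem on a random graph, whose solution is known when the pairs meet in uniformly random order~\cite{Dyer93}. We know of no earlier bound that is independent of both the initial number and the order of the encounters.

In this article we prove such a bound. For independently orbiting defects that annihilate in pairs, saturation follows from the fact that all orbits in an elongated trap cross. The bound is asymptotically sharp and uses no rate equation or truncation. The same inequality bounds $F$ from below, and shows that $F=\gamma$ fails on the plateau.

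Section~\ref{sec:kzm} recalls what is needed about the creation and motion of defects. In Sec.~\ref{sec:methods} we define the model and derive the central inequality. Section~\ref{sec:results} gives its consequences for slow and fast quenches and discusses their range of validity. We conclude in Sec.~\ref{sec:concl}.

\section{Kibble--Zurek mechanism and defect motion\label{sec:kzm}}

For a linear ramp with quench time $\tQ$, the KZM gives a mean number of created defects
\begin{equation}
\lambda=(\tau_*/\tQ)^{\alpha},
\label{eq:kz}
\end{equation}
where $\tau_*$ is nonuniversal. In a harmonic trap the predicted exponents are $\alpha=7/6$ for solitons and $7/3$ for vortices~\cite{Zurek09,delCampo11}. Our bounds hold for every $\lambda$ and do not depend on $\alpha$. As in Refs.~\cite{Donadello16,Thudiyangal24}, we describe the newly created defects by Poisson statistics.

In an elongated BEC both kinds of defects oscillate along the long axis. Solitons do so harmonically~\cite{Busch00}. The flow of a solitonic vortex is screened beyond the transverse size of the cloud, and these vortices are observed to orbit almost independently between encounters~\cite{Serafini15}.

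If two axial coordinates oscillate harmonically with period $T=2\pi/\Omega$, their difference is a sinusoid with the same period. Hence \emph{any two distinct orbits cross exactly once in each half period}. Crossing does not require equal periods. If two orbits are symmetric about the trap center, the one with the larger amplitude crosses the other on each passage between its turning points.

\section{Methods\label{sec:methods}}

\subsection{Model}

Each defect has a label $u$ that fixes what it would do in isolation: its birth time, orbit and orientation, and the time at which it would be lost by thermal decay. We make three assumptions.

(i) The labels form a Poisson process with intensity measure $\Lambda$ of finite total mass $\lambda$. The shape of $\Lambda$ is arbitrary and may depend on $\tQ$.

(ii) Given the labels, each pair has an independent random clock with law $\pi_{uv}=\pi_{vu}$. The clock rings at most once, and only at a time when both defects would be in the condensate. When it rings, the two defects annihilate, unless one of them has already been annihilated.

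(iii) For each $u$, the measure $\int\Lambda(dv)\,\pi_{uv}(dt)$ gives no weight to any single instant. Different pairs then almost surely have no ringing time in common, and their laws $\pi$ have no common atom.

The defects are counted at time $\te$, and time integrals run over $(0,\te]$. Let $S_{uv}(t)$ be the probability that the clock has not rung by time $t$, and put
\begin{equation}
Q_{uv}=S_{uv}(\te),\qquad P_{uv}=1-Q_{uv}.
\end{equation}
Thus $P_{uv}$ is the annihilation probability of an \emph{isolated} pair. We suppose $P_{uv}\le P_{\max}<1$ and define
\begin{equation}
Q_*=1-P_{\max},\qquad c=\tfrac12 Q_*(1+Q_*).
\end{equation}

A \emph{survivor} is a defect that is never annihilated. Set $a_u=1$ if the isolated defect $u$ would be detected at $\te$, and $a_u=0$ otherwise. The observed number $N$ is the sum of $a_u$ over the survivors. Without collisions its mean would be $N_0=\int a_u\Lambda(du)$, and we write $\gamma=\av{N}/N_0$. The essential infimum of $P_{uv}$ over detectable pairs is $P_{\min}$.

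Our \emph{reference case} has harmonic orbits starting at $t=0$, $\te=T/2$, and the same annihilation probability $p=1-q\in(0,1)$ at each crossing. Then $P_{\min}=P_{\max}=p$. Assumption (iii) holds whenever $\Lambda$ gives no weight to any straight line in the position--velocity plane, and in particular whenever it has a density.

\subsection{Adding defects to a history}

A history $\eta$ lists the labels, the pairs that annihilate, and their annihilation times $d_v$. For a survivor we set $d_v=\te$. An added defect $w$ does not affect the others until it annihilates with one of them. Given $\eta$, it escapes annihilation up to time $t$ with probability
\begin{equation}
x_w(t)=\prod_{v\in\eta}S_{wv}\big(\min\{t,d_v\}\big)>0 .
\label{eq:x}
\end{equation}
We write $y_w=x_w(\te)$ and $\rho_w=\av{y_w}$. Both $x_w$ and $y_w$ are random, since they depend on $\eta$.

The Mecke formula~\cite{Last17} states that, for a Poisson process $\Pi$ and any $f\ge0$,
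\[
\Av{\sum_{\mathbf u}f(\mathbf u;\Pi)}=\int\Lambda^k(d\mathbf u)\,\av{f(\mathbf u;\Pi\cup\mathbf u)},
\]
where the sum is over ordered $k$-tuples $\mathbf u$ of distinct points of $\Pi$. We apply it to two events in which the added defects leave the history of the others unchanged.

First, $k$ added defects all survive with probability $\prod_i y_{u_i}\prod_{i<j}Q_{u_iu_j}$. Therefore, for any $G\ge0$,
\begin{multline}
\Av{\sum_{\mathbf u\ \mathrm{survivors}}G(\mathbf u;\eta')}\\
=\Av{\int\Lambda^k(d\mathbf u)\prod_i y_{u_i}\prod_{i<j}Q_{u_iu_j}\,G(\mathbf u;\eta)},
\label{eq:M1}
\end{multline}
where $\eta'$ is the history with the selected defects erased. In particular, $\av N=\int a_u\rho_u\Lambda(du)$.

Second, two added defects annihilate each other at time $s$ exactly when their clock rings at $s$ and both have escaped all the others until then. Summing over ordered annihilated pairs gives
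\begin{multline}
\Av{\sum_{(u,v)}G(u,v,d_u;\eta')}=\Big\langle\int\Lambda(du)\Lambda(dv)\,\pi_{uv}(ds)\\
\times x_u(s)\,x_v(s)\,G(u,v,s;\eta)\Big\rangle .
\label{eq:M2}
\end{multline}
These identities are exact. They have the form of the Georgii--Nguyen--Zessin equations for Gibbs point processes~\cite{Nguyen79}.

\subsection{Bound on the surviving pairs\label{sec:key}}

Define
\begin{equation}
\theta_{uw}=Q_{uw}^{1/3}\int\frac{\pi_{uw}(dt)}{[S_{uw}(t^-)S_{uw}(t)]^{2/3}} .
\label{eq:theta}
\end{equation}
For a single encounter $\theta=PQ^{-1/3}$. In general
\begin{equation}
\theta_{uw}\ge3\big(1-Q_{uw}^{1/3}\big)\ge P_{uw}.
\label{eq:thetaP}
\end{equation}
Indeed, the integrand equals $3\,d(S^{-1/3})$ where $S$ is continuous. A jump from $b_1^3$ to $b_2^3$ contributes $(b_1^3-b_2^3)/(b_1b_2)^2\ge3(1/b_2-1/b_1)$.

The central inequality of this work is
\begin{multline}
\Av{\int\Lambda(du)\Lambda(dw)\,a_ua_w\,\theta_{uw}Q_{uw}\,y_uy_w}\\
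\le c^{-1/3}(1-\gamma)\av N .
\label{eq:key}
\end{multline}
By Eq.~\eqref{eq:M1}, its left side is the mean sum of $\theta$ over ordered pairs of observed defects. For small $P_{\max}$ it says that the annihilation probabilities of an observed defect with all the other observed defects add up, on average, to at most one. We prove it in three steps.

\emph{Step 1: the encounters of a test defect.} Fix $w$ and divide $\eta$ into groups $C$, each consisting of one survivor or one annihilated pair. Let $\varphi_C(t)$ be the product of the factors in Eq.~\eqref{eq:x} that belong to $C$. By (iii), different $\varphi_C$ have no common jumps. We apply the product rule to $1/x_w=\prod_C1/\varphi_C$, integrate over time, and multiply by $y_w^2$. This gives
\begin{equation}
y_w-y_w^2=\sum_C\int h_w(t;\eta\setminus C)\,\nu_C(dt),
\label{eq:path}
\end{equation}
where
\[
h_w(t)=\frac{y_w^2}{x_w(t)},\qquad \nu_C=\varphi_C(\te)^2\,d\Big(\frac1{\varphi_C}\Big).
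\]
If $C$ is a survivor $u$, then $\nu_C$ equals
\begin{equation}
m_{uw}=\kappa_{uw}\,\pi_{uw},\qquad
\kappa_{uw}(t)=\frac{Q_{uw}^2}{S_{uw}(t^-)S_{uw}(t)} .
\end{equation}

Now let $C=\{u,v\}$ be annihilated at time $s$. For $t\le s$ put $r_u=S_{uw}(s)/S_{uw}(t)\in[Q_*,1]$, and likewise $r_v$. Then
\begin{align*}
\nu_C\big((t,s]\big)&=S_{uw}(s)S_{vw}(s)\,(1-r_ur_v),\\
m_{uw}\big((t,s]\big)&=\frac{Q_{uw}^2}{S_{uw}(s)}(1-r_u)\le S_{uw}(s)(1-r_u).
\end{align*}
The identity
\[
1-r_ur_v=\tfrac12(1+r_v)(1-r_u)+\tfrac12(1+r_u)(1-r_v)
\]
shows that $\nu_C$ gives each interval $(t,s]$ at least as much weight as $c\,(m_{uw}+m_{vw})$. Since $h_w$ is nonnegative and nondecreasing in $t$, it follows that
\[
\int h_w\,d\nu_C\ge c\int_{(0,s]}h_w\,d(m_{uw}+m_{vw}).
\]
We insert this in Eq.~\eqref{eq:path} and average, using Eq.~\eqref{eq:M1} for the survivors and Eq.~\eqref{eq:M2} for the pairs. With $\av{y_w^2}\ge\rho_w^2$, we obtain
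\begin{equation}
\Av{\int\Lambda(du)\,m_{uw}(dt)\,\frac{y_w^2X_u(t)}{x_w(t)}}\le\rho_w-\rho_w^2,
\label{eq:I}
\end{equation}
where
\begin{equation}
X_u(t)=y_u+c\int\Lambda(dv)\int_{s>t}\pi_{uv}(ds)\,x_u(s)x_v(s).
\label{eq:X}
\end{equation}
A Boltzmann treatment would replace $X_u$ by $x_u$. We eliminate it instead with a second inequality.

\emph{Step 2: the decrease of $X_u$.} By (iii), $X_u(t)$ is continuous. Integrating $y_u^2\,d(1/X_u)$ gives, for each history,
\begin{equation}
c\int\Lambda(dw)\,\pi_{uw}(dt)\,\frac{y_u^2x_ux_w}{X_u^2}=y_u-\frac{y_u^2}{X_u(0)} .
\label{eq:II}
\end{equation}
Every defect either survives or belongs to exactly one annihilated pair. Equations~\eqref{eq:M1} and \eqref{eq:M2} thus show that $X_u(0)$ would have mean $1$ if $c$ were replaced by $1$. Hence $\av{X_u(0)}\le1$, and the Cauchy--Schwarz inequality gives $\av{y_u^2/X_u(0)}\ge\rho_u^2$. The mean of Eq.~\eqref{eq:II} is therefore at most $\rho_u-\rho_u^2$.

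\emph{Step 3: symmetrization.} Let
\begin{gather*}
I[f]=\Av{\int\Lambda(du)\Lambda(dw)\,\pi_{uw}(dt)\,a_ua_wf},\\
f_1=\kappa_{uw}\frac{y_w^2X_u}{x_w},\qquad f_2=\frac{y_u^2x_ux_w}{X_u^2}.
\end{gather*}
Steps 1 and 2 give $I[f_1]\le V$ and $I[f_2]\le V/c$, where
\[
V=\int a_u(\rho_u-\rho_u^2)\Lambda(du)\le\av N-\frac{\av N^2}{N_0}
\]
by the Cauchy--Schwarz inequality. H\"older's inequality then yields $I[f_1^{2/3}f_2^{1/3}]\le c^{-1/3}V$. In this product $X_u$ cancels:
\[
f_1^{2/3}f_2^{1/3}=\kappa_{uw}^{2/3}\,y_uy_w\,\zeta,\qquad
\zeta=\Big(\frac{y_wx_u}{y_ux_w}\Big)^{1/3}.
\]
Exchanging $u$ and $w$ turns $\zeta$ into $1/\zeta$ and changes nothing else in the integral. We may therefore replace $\zeta$ by $(\zeta+1/\zeta)/2$, which is at least $1$. Since $\int\kappa_{uw}^{2/3}\,d\pi_{uw}=\theta_{uw}Q_{uw}$, Eq.~\eqref{eq:key} is proved.

\section{Results\label{sec:results}}

Let $\theta_{\min}$ be the essential infimum of $\theta_{uv}$ over detectable pairs, and let
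\begin{equation}
B=\frac1{c^{1/3}\theta_{\min}}\le\frac1{c^{1/3}P_{\min}} .
\end{equation}
This constant involves only the two-defect problem. In the reference case
\begin{equation}
B=\frac1{p\,(1-p/2)^{1/3}}\le\frac{2^{1/3}}p .
\label{eq:Bref}
\end{equation}
For every $\Lambda$, and hence for every quench time, we show below that
\begin{gather}
N_0\,e^{-P_{\max}\lambda}\le\av N\le\frac{N_0}{1+Q_*N_0/B},\label{eq:R1}\\
\av N\le1+B,\label{eq:R2}\\
\Prob(N\ge k)\le\frac{(1+B)B^{k-1}}{k!}\quad(k\ge1),\label{eq:R3}\\
F=\frac{\mathrm{Var}\,N}{\av N}\ge\Big[1+\frac{1-\gamma}{c^{1/3}Q_*}\Big]^{-1}.\label{eq:R4}
\end{gather}
In the reference case the number of defects can only decrease in time, so Eqs.~\eqref{eq:R2} and \eqref{eq:R3} hold with the constant \eqref{eq:Bref} for all $\te\ge T/2$. Table~\ref{tab} summarizes the results for weak collisions.

\begin{table}[b]
\caption{Plateau in the reference case, without single-defect losses, for $p\to0$. In the second row the limit $p\to0$ is taken at fixed $p\lambda$, followed by $p\lambda\to\infty$. In the other rows $\lambda\to\infty$ is taken first.\label{tab}}
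\begin{ruledtabular}
\begin{tabular}{lcc}
Initial orbits & $p\av N$ & $F$\\ \hline
arbitrary & from $1/e$ to $1$ & $\ge1/2$\\
one amplitude, phases in $(0,2\pi)$ & $1$ & $\ge1/2$\\
one amplitude, phases in $(0,\pi)$ & $\ln2$ & $1/(2\ln2)$
\end{tabular}
\end{ruledtabular}
\end{table}

When we take limits in $\tQ$, we assume that $P_{\min}>0$ and $P_{\max}$ are fixed. We also assume there that the only single-defect loss is thermal decay, at continuously distributed times that are independent of each other and of the orbits and collisions. If a defect escapes it up to $\te$ with fixed probability $\chi$, then $N_0=\chi\lambda$.

\subsection{Large $\tQ$: Persistence of the power law}

A defect certainly survives if none of its clocks rings. The number of its ringing clocks is Poissonian with mean at most $P_{\max}\lambda$, which proves the lower bound in Eq.~\eqref{eq:R1}.

For the upper bound, Eqs.~\eqref{eq:M1} and \eqref{eq:key} give
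\begin{equation}
\av{N(N-1)}\le B(1-\gamma)\av N .
\label{eq:second}
\end{equation}
Let $Y=\int a_uy_u\Lambda(du)$, so that $\av Y=\av N$. Equation~\eqref{eq:M1} also gives $\av{N(N-1)}\ge Q_*\av{Y^2}\ge Q_*\av N^2$. Together these imply $1/\av N\ge1/N_0+Q_*/B$, as claimed.

For slow quenches $\av N/N_0\to1$, so annihilation leaves the exponent $\alpha$ unchanged. Equation~\eqref{eq:R1} further shows that the relative deviation from the power law is exactly of first order in $\lambda$. The data are commonly fitted with~\cite{Donadello16,Ko19,Goo21}
\[
\av N=N_{\mathrm{sat}}\big[1+(\tQ/\tQ^0)^{\delta\alpha}\big]^{-1/\delta},
\]
whose relative deviation is of order $\lambda^\delta$. Only $\delta=1$ is therefore compatible with pair annihilation. The choice $\delta=2$ of Refs.~\cite{Donadello16,Ko19} corresponds instead to the three-body rate equation $\dot N\propto-N^3$.

\subsection{Small $\tQ$: Existence and height of the plateau}

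Since $\av{N(N-1)}\ge\av N^2-\av N$, Eq.~\eqref{eq:second} implies Eq.~\eqref{eq:R2}. The observed number is thus bounded, however many defects the quench creates.

To obtain a lower bound, fix the orbits of the $n$ created defects and an integer $j\ge1$. The number of defects not yet lost, including those not yet born, decreases in steps of one or two. If it still exceeds $j+1$ at $\te$, then $N>j$. Otherwise, stop at the first time at which it is at most $j+1$. It is then at least $\min\{n,j\}$.

Given the past, each remaining defect escapes thermal decay with probability at least $\chi$. Independently, each of its at most $j$ clocks with the other remaining defects stays silent with probability $Q_{uv}/S_{uv}(t)\ge Q_*$. Hence
\[
\av N\ge\chi\,Q_*^{\,j}\av{\min\{n,j\}} .
\]
Choose $j=\lfloor1/P_{\max}\rfloor$. The function $jP(1-P)^{j-1}$ increases on $1/(j+1)\le P\le1/j$, starting from $[j/(j+1)]^j>1/e$. It follows that
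\begin{equation}
\frac{\chi\,Q_*}{e\,P_{\max}}\le\liminf_{\lambda\to\infty}\av N\le\limsup_{\lambda\to\infty}\av N\le1+B .
\label{eq:plateau}
\end{equation}
In the reference case with $\chi=1$ and small $p$, this fixes the plateau within a factor $e$, with no information on where the defects are born.

The upper bound is sharp. Take the reference case with $\chi=1$ and orbits $A\cos(\Omega t-\phi)$, with a common amplitude $A$ and $\phi$ uniform in $(0,2\pi)$. Two orbits cross at
\begin{equation}
\Omega t=\tfrac12(\phi_u+\phi_v)\pmod\pi .
\label{eq:cross}
\end{equation}
Let $p\to0$ at fixed $\mu=p\lambda$. The ringing clocks form a random graph of mean degree $\mu$, independent of the phases. Its neighborhoods of any fixed depth converge to a Poisson branching tree, on which the times \eqref{eq:cross} are independent and uniform. The fate of a defect depends on defects at depth $k$ only through chains of $k$ clocks with decreasing times. The mean number of such chains is $\mu^k/k!$, which vanishes for large $k$. The survival probability therefore converges to its value on the tree.

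Different branches of the tree are independent. With time in units of $T/2$, the survival probability obeys $\rho(t)=\exp[-\mu\int_0^t\rho(s)ds]$, so $\rho(t)=1/(1+\mu t)$, as for random greedy matching~\cite{Dyer93}. Thus $p\av N\to\mu/(1+\mu)$. The upper bound in Eq.~\eqref{eq:R1} is attained in this limit for every $\mu$, and the leading term $1/p$ in Eq.~\eqref{eq:R2} cannot be lowered.

The time $T/2$ is also optimal. For any $\te<T/2$, phases confined to a small interval below $\pi$ produce no crossing at all, and $\av N=N_0$ is unbounded.

\subsection{Counting statistics\label{sec:stat}}

We first prove Eq.~\eqref{eq:R3}. Fix $k-1$ further labels $w_i$, and put $W=\prod_iy_{w_i}$ and $g_u=\prod_iQ_{uw_i}$. By Eq.~\eqref{eq:x}, every group $C$ satisfies
\[
W(\eta)\ge W(\eta\setminus C)\prod_{u\in C}g_u .
\]
Multiply Eq.~\eqref{eq:path} by $W$ and use this inequality before averaging. Steps 1--3 then go through with $\av{\cdot}$ replaced by $\av{W\,\cdot}$, and with $\Lambda(du)$ replaced by $g_u\Lambda(du)$ in every explicit integral, including Eq.~\eqref{eq:X}. We now simply drop the negative terms $-y_w^2$ and $-y_u^2/X_u(0)$. The result is
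\begin{multline*}
\Av{W\!\int\Lambda(du)\Lambda(dw)\,g_ug_w\,a_ua_w\,Q_{uw}\,y_uy_w}\\
\le B\Av{W\!\int\Lambda(du)\,g_ua_uy_u}.
\end{multline*}
Multiply by $\prod_ia_{w_i}\prod_{i<j}Q_{w_iw_j}$ and integrate over the $w_i$. By Eq.~\eqref{eq:M1},
\begin{equation}
\av{N^{(k+1)}}\le B\av{N^{(k)}}\qquad(k\ge1),
\end{equation}
where $N^{(k)}=N(N-1)\cdots(N-k+1)$. Equation~\eqref{eq:R3} follows from Eq.~\eqref{eq:R2} and $\Prob(N\ge k)\le\av{N^{(k)}}/k!$. Large defect numbers are thus suppressed uniformly in the quench rate. This takes the place of the truncation assumed in Ref.~\cite{Donadello16}.

To prove Eq.~\eqref{eq:R4} we use an argument of the kind introduced by Ginibre for equilibrium fluids~\cite{Ginibre67}. Equation~\eqref{eq:M1}, first with $k=1$ and $G=a_uN$, and then with $k=2$, gives
\[
\av{N(N-1)}=\av{NY}=\av{Y^2}-D,
\]
where
\[
D=\Av{\int\Lambda(du)\Lambda(dw)\,a_ua_wP_{uw}\,y_uy_w}.
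\]
The variable $N-Y$ therefore has mean zero, covariance $\av N$ with $N$, and variance $\av N+D$. By the Cauchy--Schwarz inequality,
\[
\mathrm{Var}\,N\ge\frac{\av N^2}{\av N+D}.
\]
Equations~\eqref{eq:thetaP} and \eqref{eq:key} give $D\le(1-\gamma)\av N/(c^{1/3}Q_*)$, which proves Eq.~\eqref{eq:R4}.

This bound does not involve $P_{\min}$. It holds for independent orbits in any geometry, and also if only vortices of opposite sign annihilate. For $P_{\max}\to0$ it becomes
\begin{equation}
F\ge\frac1{2-\gamma}\ge\frac12 ,
\end{equation}
which exceeds the estimate $F=\gamma$ of Ref.~\cite{Goo21} for every $\gamma<1$. That estimate rescales the initial fluctuations but omits those generated by the loss events.

The plateau can be computed exactly in one case. Take the orbits of Eq.~\eqref{eq:cross}, with $\chi=1$ and $\phi$ now uniform in $(0,\pi)$. Each defect meets the others in order of increasing phase. The outcome depends only on the order of the encounters along each orbit. We may therefore add the defects one at a time by increasing phase, and test each newcomer against those still present. If $k$ are present, their number becomes $k+1$ with probability $q^k$, and $k-1$ otherwise. The distribution $\mathcal P_k$ of $N$ thus obeys
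\begin{equation}
\frac{d\mathcal P_k}{d\lambda}=q^{k-1}\mathcal P_{k-1}+(1-q^{k+1})\mathcal P_{k+1}-\mathcal P_k ,
\end{equation}
with $\mathcal P_{-1}=0$. This birth-and-death chain is known from matching markets~\cite{Anderson17}. As $\lambda\to\infty$ it converges to its detailed-balance solution,
\begin{equation}
\mathcal P_k\propto\frac{q^{k(k-1)/2}}{(1-q)(1-q^2)\cdots(1-q^k)},
\end{equation}
which is a Heine distribution~\cite{Kemp92}. By Euler's identity, its generating function is $\av{z^N}=\prod_{j\ge0}(1+zq^j)/(1+q^j)$. Hence
\begin{equation}
N_{\mathrm{sat}}=\sum_{j\ge0}\frac{q^j}{1+q^j},\qquad
\mathrm{Var}\,N=\sum_{j\ge0}\frac{q^j}{(1+q^j)^2}.
\end{equation}
The plateau is sub-Poissonian for every $p$. For $p\to0$ the sums become integrals, giving $pN_{\mathrm{sat}}\to\ln2$ and $F\to1/(2\ln2)\simeq0.72$.

A test of collisional saturation must therefore be able to distinguish $F=1$ from values near $0.7$, even when $\gamma\to0$. The value $1.01(12)$ measured in Ref.~\cite{Goo21} is still larger, and the conclusion of that work has separate support from the delayed growth of the condensate. The margin provided by the variance is, however, much smaller than $F=\gamma$ suggests.

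\subsection{Other loss processes and range of validity}

Real vortices can also shift each other's orbits or eject one partner from the condensate~\cite{Serafini15,Serafini17}. Equation~\eqref{eq:key} does not cover these processes, but a weaker bound does. Allow arbitrary interacting motion that creates no new defects. Assume only that encounters occur one at a time, that any two observed defects have met, and that each encounter, given the past, spares both partners with probability at most $q=e^{-L}<1$.

A given set of $k$ defects is then observed only if its first $k(k-1)/2$ internal encounters are harmless. Summing over sets, as in the standard estimate for independent sets of a random graph~\cite{Grimmett75}, gives
\[
\Prob(N\ge k)\le\lambda^kq^{k(k-1)/2}/k! .
\]
The right side is at most $1/k!$ for $k\ge1+2L^{-1}\ln\lambda$. Summing over $k$ and using Eq.~\eqref{eq:kz}, we find
\begin{equation}
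\av N\le3+\frac{2\alpha}L\ln\frac{\tau_*}{\tQ}\qquad(\tQ\le\tau_*).
\end{equation}
The power law thus breaks down for all such dynamics.

The logarithm cannot be removed in this generality. In the solvable case above, let a destructive encounter eject only the partner with the larger phase. A newcomer then survives with probability $q^k$ and never removes an earlier defect. By Jensen's inequality $d\av N/d\lambda=\av{q^N}\ge q^{\av N}$, so that
\[
\av N\ge L^{-1}\ln(1+L\lambda).
\]
There is no plateau, although every crossing is destructive with probability $p$ and a two-body rate equation would predict one. Destructive encounters alone therefore do not guarantee saturation.

Our results do not establish which loss process acts in the experiment of Ref.~\cite{Donadello16}. With $\te=250$~ms and the single-vortex lifetime of about $0.9$~s~\cite{Serafini15}, one has $\chi\simeq0.76$. Equation~\eqref{eq:plateau} then allows pair annihilation to give $N_{\mathrm{sat}}\le2.7$ only if $P_{\max}\gtrsim0.09$. In the fully grown condensate, Ref.~\cite{Serafini15} found faster decay for three vortices but not for two. Pair annihilation would thus have to act mainly while the condensate is growing. The model allows such a time dependence, but we know of no measurement of it.

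\section{Conclusions\label{sec:concl}}

We have derived bounds on the number of Kibble--Zurek defects that survive pair annihilation, valid for arbitrary independent orbits and every quench rate. When all orbits cross there are two regimes. a)~For slow quenches the power law keeps its exponent, with a relative correction linear in the defect number. b)~For fast quenches the mean number lies between two constants fixed by the one- and two-defect problems. For weak collisions, harmonic orbits and no other loss, these are $1/(ep)$ and $1/p$ after half a period, and the upper one is optimal. In the same weak-collision limit the variance is at least half the mean.

This turns the interpretation suggested in Ref.~\cite{Donadello16} into a proved statement for a class of dynamical models, and corrects the statistical benchmark later used to test it. It remains open whether a plateau occurs when either partner is equally likely to be ejected, or when annihilation requires a third vortex.

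\end{document}
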